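# The maximum speed of evolution through unevenly spaced orthogonal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least time $T$ in which an isolated quantum system, with average energy $E$ above its ground state, can pass through $N$ mutually orthogonal states. Margolus and Levitin solved this problem for two states and for exact cycles traversed at a constant rate. Margolus later argued, on heuristic and numerical grounds, that these restrictions can be dropped. Here we prove that $T\ge \frac{(N-1)^2}{N}\frac{h}{2E}$ for every $N$, every spectrum and every choice of times, and we find all cases of equality. We also prove that uneven timing obeys a strictly stronger bound, and for large $N$ we find it exactly: $T\ge\frac{N^2}{N+1}\frac{h}{2E}$. Any unevenness, however slight, then costs as much time as one extra state.

## 1. Introduction

Two questions can be asked about the speed of an isolated system: *(i) How soon can it reach a state distinct from its present one?* and *(ii) How many distinct states can it visit in a given time?* Here distinct means orthogonal.

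Margolus and Levitin [1] answered question *(i)*: the time is at least $h/4E$. Their bound has since been combined with the bound based on $\Delta E$ [2], extended to arbitrary fidelity [3,4] and to other moments of the energy [5,6], and given a dual form for bounded spectra [7]. Its equality cases for general spectra are treated in [8]. All of these results concern a pair of states.

Question *(ii)* is our subject. Applying the two-state bound to each step allows a rate of $4E/h$, while the expected rate for long sequences is $2E/h$. The lower rate was derived in [1] for evolutions that close into an exact cycle and take equal steps. A general evolution does neither. Its individual steps can be shorter than average, and its recurrence time, if it has one, can be far longer than the interval of interest.

The closest later work is by Margolus [9,10]. He analyzed periodic evolutions in detail, and stated that the same bound governs any portion of any evolution when expressed in terms of the average step. He supported this extension with intuitive arguments about added constraints and with numerical linear programming. He also observed that the minimum energy jumps when equal steps are made slightly unequal. The extension is not automatic: he found other measures of energy width for which the periodic bound fails on portions. We know of no proof of it for average energy.

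In this paper we prove Margolus's statement, and then go beyond it by bounding the cost of uneven timing. The main step is to show that a change of step length always uses up all the time gained by the fast steps just before it.

## 2. Maximum rate for arbitrary timing

Let $H$ be a time-independent Hamiltonian whose spectrum, discrete or not, begins at zero. Let the state $|\psi_0\rangle$ have finite average energy $E$, and write
$$S(t)=\langle\psi_0|\psi_t\rangle=\langle e^{-iHt/\hbar}\rangle .$$
Suppose that the states at times $t_1<\dots<t_N$ are mutually orthogonal, so that $S(t_j-t_k)=0$ for $j\ne k$. We call the differences $t_{j+1}-t_j$ *steps*, and let $T=t_N-t_1$.

We will show that for every $N\ge2$,
$$T\ \ge\ \frac{(N-1)^2}{N}\,\frac{h}{2E}=\Big(N-2+\frac1N\Big)\frac h{2E}. \tag{1}$$
Equality holds if and only if all steps have the same length $\tau$ and the energy takes each of the values $kh/N\tau$, $k=0,\dots,N-1$, with probability $1/N$.

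If the steps are not all equal, we will show that
$$T\ >\ \Big(N-2+\frac1{N-2}\Big)\frac h{2E} \tag{2}$$
for every $N\ge3$. Moreover, there is an absolute constant $N_0$ such that, for unequal steps and $N\ge N_0$,
$$T\ \ge\ \frac{N^2}{N+1}\,\frac h{2E}. \tag{3}$$
This last bound is also achievable.

For the derivations we choose units with $\hbar=1$ and $E=\pi$, so that $h/2E=1$. The *surplus* of a string of consecutive steps is its duration minus its number of steps. Eq. (1) says that the surplus of $N-1$ steps is at least $-(N-1)/N$.

### 2.1 A family of inequalities

As in [1], we average a pointwise inequality over the energy distribution. Fix $n\ge2$, and call the points $\theta_k=2\pi k/n$, $k=0,\dots,n-1$, *nodes*. Given a smooth function $f$, let $P_f$ be the trigonometric polynomial of degree at most $n-1$ that matches $f$ at every node and matches $f'$ at every node except $\theta_0$. It exists and is unique, since these are $2n-1$ conditions and a nonzero polynomial of this degree has at most $2n-2$ zeros per period. Its constant term is the mean of $f$ over the nodes. Interpolation of this kind is the classical tool for moment problems [11].

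Take finitely many non-integers $\beta_i\in(0,n)$, with coefficients $p_i,q_i\ge0$, and let
$$f(\theta)=\theta-\sum_i\frac{\pi}{\sin\pi\beta_i}\Big[p_i\sin\beta_i(\theta-\pi)-q_i\cos\beta_i(\theta-\pi)\Big]. \tag{4}$$
We call the coefficients *admissible* if
$$\sum_i\sqrt{p_i^2+q_i^2}\le1,\qquad \sum_i p_i\big[1+\lambda(\beta_i/n)\big]\le1, \tag{5}$$
where $\lambda$ is the increasing function
$$\lambda(r)=\frac25\,\frac{r^2(3-r^2)}{(1-r^2)^2},\qquad 0\le r<1 .$$
In Appendix A we prove that, for admissible coefficients,
$$f(\theta)\ge P_f(\theta)\qquad\text{for all }\theta\ge0. \tag{6}$$
When the sum in Eq. (4) is empty, equality holds only at the nodes. That special case is known. For $n=2$ it is the inequality used in [1], and for general $n$ it is Vaaler's one-sided approximation to the sawtooth function [12]. The extra terms let us use zeros of $S$ that lie off an evenly spaced grid.

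The $i$th term of the sum in Eq. (4) is $\mathrm{Im}[(p_i-iq_i)\,g_{\beta_i}]$, where
$$g_\beta(\theta)=\frac{\pi\, e^{i\beta(\theta-\pi)}}{\sin\pi\beta}.$$
Summing a geometric series gives its discrete Fourier coefficients,
$$d_r=\frac1n\sum_{k=0}^{n-1} g_\beta(\theta_k)\,e^{-ir\theta_k}=\frac\pi n\Big(\cot\frac{\pi(\beta-r)}n-i\Big). \tag{7}$$
From $d_0$ we see that the constant term of $P_f$ is $\pi(n-1+G)/n$, where
$$G=\sum_i\Big(p_i+q_i\cot\frac{\pi\beta_i}{n}\Big).$$

Now let $a>0$ be a time such that $S(\beta_i a)=0$ for all $i$. Suppose also that for each $k=1,\dots,n-1$, either $S(ka)=0$ or $P_f$ has no $k$th harmonic. Put $\theta=aH$ in Eq. (6) and take expectations. All oscillating terms vanish and $\langle\theta\rangle=\pi a$, so
$$a\ \ge\ \frac{n-1+G}{n}. \tag{8}$$

### 2.2 Equal steps

Suppose that $S(a)=\dots=S((n-1)a)=0$, as is the case for a *run* of $n$ orthogonal states with equal steps $a$. With an empty sum, Eq. (8) gives
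$$a\ \ge\ \frac{n-1}{n}. \tag{9}$$
No periodicity has been assumed. The surplus of the run is therefore at least $-(n-1)/n$. Taking $n=2$ shows that every step is at least $1/2$.

Equality in Eq. (9) requires the distribution of $aH$ to be concentrated on the nodes. The conditions $S(ka)=\delta_{k0}$, for $0\le k<n$, then force each node to have probability $1/n$. Conversely, this distribution satisfies those conditions and achieves Eq. (9). It is the oscillator state of [1].

### 2.3 A change of step

Call a string of $n\ge2$ steps a *block* if it consists of $n-1$ steps of length $a$ followed by one step of length $b\ne a$. We will now show that there is an absolute constant $\eta>0$ such that every block satisfies
$$(n-1)a+b-n\ \ge\ \min\Big(\eta,\frac1{n+2}\Big). \tag{10}$$
A run can have negative surplus, but a block cannot.

**Two steps.** Let $u=(a+b)/2$ and $\varepsilon=|a-b|/(a+b)$. Then $S$ vanishes at $(1-\varepsilon)u$, $(1+\varepsilon)u$ and $2u$. We use Eq. (8) with three nodes, with $u$ as the grid spacing, and with $\beta_\pm=1\pm\varepsilon$. We know nothing about $S(u)$, so the first harmonic of $P_f$ must be made to vanish.

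In Appendix B we construct admissible coefficients that do this and have $G\ge1+1/2000$. The construction works for all $0<\varepsilon\le\varepsilon_1$, where $\varepsilon_1>1/2$ is a constant. In this range,
$$a+b=2u\ \ge\ \tfrac23(2+G)\ \ge\ 2+\tfrac1{3000}.$$
For $\varepsilon>\varepsilon_1$ we use the fact that the shorter step $(1-\varepsilon)u$ is at least $1/2$. This gives $a+b\ge1/(1-\varepsilon_1)>2$. In both ranges the surplus is bounded below by a positive constant.

**More than two steps.** Let $n\ge3$ and $\beta=b/a$.

If $\beta<1$, the last two steps form a block, so $a+b>2$ and hence $a>1$. The earlier steps then only add to the surplus of the last two.

If $\beta=2$, the run gives zeros of $S$ at $a,\dots,(n-1)a$, and the final state gives zeros at $2a,\dots,(n+1)a$. By Eq. (9), $a\ge(n+1)/(n+2)$. The surplus $(n+1)a-n$ is then at least $1/(n+2)$.

For all other $\beta>1$ we use Eq. (8) with at most one extra term. It gives
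$$(n-1+\beta)a-n\ \ge\ \frac{n-1+\beta}{n}\Big[G-1+\frac{n(\beta-1)}{n-1+\beta}\Big].$$
The last fraction increases with $n$, so the bracket is at least $G-R$, where
$$R=1-\frac{3(\beta-1)}{2+\beta}=\frac{5-2\beta}{2+\beta}.$$
It is enough to bound $G-R$ below by a positive constant. There are three ranges.

*For $1<\beta\le3/2$*, take $(p,q)=(3/5,4/5)$. This is admissible because $\lambda(\beta/n)\le\lambda(1/2)=22/45$. Since
$$\cot\frac{\pi\beta}n\ge\cot\frac{\pi\beta}3\ge\frac\pi3\Big(\frac32-\beta\Big)$$
and $4\pi/15>5/6$, we have $G\ge\frac{61}{60}-\frac56(\beta-1)$. Also $R\le1-\frac67(\beta-1)$. Thus $G-R\ge1/60$.

*For $3/2<\beta<3$*, the inequalities $27-\beta^2\le25$ and $(3+\beta)^2\ge12\beta$ give
$$\lambda(\beta/n)\le\lambda(\beta/3)=\frac25\,\frac{\beta^2(27-\beta^2)}{(9-\beta^2)^2}\le\frac{5\beta}{6(3-\beta)^2}.$$
We may therefore take $q=0$ and
$$G=p=\frac{(3-\beta)^2}{(3-\beta)^2+5\beta/6}.$$
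If $3/2\le\beta<5/2$, then $(3-\beta)^2\ge5-2\beta$ gives $G\ge(5-2\beta)/(5-7\beta/6)$. This exceeds $R$ because $\beta>18/13$. If $5/2\le\beta\le3$, then $R\le0\le G$, and the two never vanish together. The continuous function $G-R$ thus has a positive minimum on $[3/2,3]$.

*For $\beta\ge3$*, take an empty sum. Then $G=0$ and $R\le-1/5$.

This proves Eq. (10).

### 2.4 Arbitrary sequences of orthogonal states

Now consider any sequence of $N$ mutually orthogonal states. Starting from the left, take the longest possible string of equal steps. If another step follows, include it to form a block, and begin again with the next step. This divides the $N-1$ steps into blocks, followed by a final run of $m\ge1$ states. The case $m=1$ means that no steps are left over.

Every block has positive surplus, and the final run has surplus at least $-(m-1)/m$. If the steps are all equal, there are no blocks and $m=N$. We then get Eq. (1), with the equality case found in Section 2.2. Otherwise there is at least one block, so $m\le N-2$ and
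$$T\ >\ N-1-\frac{m-1}{m}\ \ge\ N-2+\frac1{N-2}.$$
This proves Eq. (2), and completes the proof of Eq. (1) and its equality case.

### 2.5 The fastest uneven sequences

To prove Eq. (3), suppose that the steps are not all equal and that $T<N^2/(N+1)$. The total surplus is then less than $1$. By Eq. (1), every string of consecutive steps has surplus greater than $-1$. Applying this to the parts before and after a given string shows that every string has surplus less than $3$. In particular, every step is shorter than $4$.

The blocks of Section 2.4 have total surplus less than $2$. By Eq. (10), the number of blocks with fewer than 100 steps is therefore bounded by an absolute constant. If $N$ is large enough, the sequence must contain a run of $n\ge100$ states. Its step $a$ satisfies
$$0.99\le a<1+\frac3{n-1}.$$

Every step in the sequence is an integer multiple of $a$. To see this, suppose that some step has length $\beta a$ with $\beta$ not an integer. Then $\beta<5$, and Eq. (8) with $(p,q)=(0,1)$ gives
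$$\cot\frac{\pi\beta}{n}\ \le\ 1+n(a-1)\ <\ 5 .$$
But the left side exceeds $\cot(\pi/20)>6$.

The numbers $(t_j-t_1)/a$ therefore form a subset of $\{0,\dots,M\}$ that contains both ends. It omits $\ell=M+1-N$ points, and $\ell\ge1$ since the steps are not all equal. There are $M+1-d$ pairs of integers in this range at distance $d$, and each omitted point belongs to at most two of them. Hence
$$S(da)=0\qquad\text{for }1\le d\le M-2\ell=N-1-\ell .$$

If $\ell=1$, then $M=N$. The distance $M$ occurs, and so does $M-1$, since $1$ and $M-1$ cannot both be omitted. Eq. (9) now gives $a\ge N/(N+1)$. Thus $T=Na\ge N^2/(N+1)$, contrary to assumption.

If $\ell\ge2$, then $0.99M\le T<N$ gives $\ell<1+N/99\le N/10$. Eq. (9) gives $a\ge1-1/(N-\ell)$, and so
$$T\ \ge\ N-1+\ell-\frac{N-1+\ell}{N-\ell}\ \ge\ N+1-\frac{11}9\ >\ \frac{N^2}{N+1}.$$
This is again a contradiction, and Eq. (3) follows.

To achieve Eq. (3), take the fastest run of $N+1$ states and leave one interior state off the list.

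Some restriction on $N$ is needed. Give equal probability to the energies $0,\pi/4,\pi,5\pi/4$, keeping $\hbar=1$. Then $E=5\pi/8$ and
$$S(t)=\tfrac14(1+e^{-i\pi t})(1+e^{-i\pi t/4}).$$
The states at times $0,1,4,5$ are mutually orthogonal, and $2ET/h=25/8<16/5$. Thus Eq. (3) fails for $N=4$. We have not determined the least possible $N_0$, or the best bound for uneven sequences with $N<N_0$.

## 3. Interpretation

Eq. (1) implies that in any interval of length $T$, an isolated system passes through
$$N<\frac{2ET}{h}+2$$
mutually orthogonal states. The long-time rate $2E/h$ thus holds on every finite interval, up to an additive constant. A system may take a step as short as $h/4E$, but no arrangement of short and long steps can gain a whole unit $h/2E$ in total. For long sequences, Eq. (3) says more: an average step of $h/2E$ or less is possible only if all the steps are exactly equal.

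The bounds hold for mixed states whose supports are mutually orthogonal. In that case $\mathrm{Tr}(\rho\,e^{-iHt/\hbar})$ vanishes at all the time differences, and this is all that we used.

If the energy is bounded above by $E_{\max}$, we may follow [7] and apply the same bounds to $E_{\max}-H$. Adding the two versions of Eq. (1) gives $E_{\max}T\ge h(N-1)^2/N$. This extends the maximum-energy bound of [1] to arbitrary timing.

Eq. (1) is also stable: for fixed $N$, it holds with an error that tends to zero with the largest overlap. Otherwise there would be a sequence of examples with the same $E$, with overlaps tending to zero, and with $T$ below the bound by a fixed amount. Along a subsequence the times converge, and the energy distributions converge weakly to one with mean at most $E$. Since $|S(t)-S(t')|\le E|t-t'|/\hbar$, the limiting states are exactly orthogonal, which contradicts Eq. (1). This argument does not apply to Eqs. (2) and (3), because unequal steps can become equal in the limit.

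These results count mutually orthogonal states. They limit the speed of a computer whose successive configurations are all perfectly distinguishable. They need not limit the number of logical gates in a computation whose intermediate states overlap [13].

## 4. Conclusion

The least time needed to pass through $N$ mutually orthogonal states with average energy $E$ is exactly $(N-1)^2h/2NE$. The constant rate and exact cycle assumed in [1] turn out to be consequences of being fastest. For large $N$, the fastest uneven sequence of $N$ states takes exactly as long as the fastest sequence of $N+1$ states.

## Appendix A. Proof of the pointwise inequality

Let $\Delta=f-P_f$, which is an entire function. From Eq. (4),
$$\Delta(z+2\pi)-\Delta(z)=2\pi j(z),\qquad j(z)=1-\sum_i\big(p_i\cos\beta_iz+q_i\sin\beta_iz\big).$$
The first condition in Eq. (5) makes $j\ge0$ on the real axis. It is therefore enough to prove $\Delta(\theta)\ge0$ for $\theta\in(0,2\pi)$ not a node.

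We use Hermite's contour-integral form of the interpolation error. Let
$$W(z)=\frac{\sin^2(nz/2)}{\sin(z/2)},\qquad D(z)=2W(z)\sin\frac{z-\theta}{2},$$
and note that $W(\theta)>0$. For small $\kappa>0$, consider the strip $-\kappa\le\mathrm{Re}\,z\le2\pi-\kappa$. In it, $W$ has a simple zero at $0$ and double zeros at the other nodes, and $\Delta$ vanishes to at least these orders. The only possible pole of $\Delta/D$ is thus at $\theta$, with residue $\Delta(\theta)/W(\theta)$.

The function $D$ has period $2\pi$ and grows like $e^{n|\mathrm{Im}\,z|}$. Since every $\beta_i<n$, the ratio $\Delta/D$ decays exponentially in the strip. Integrating around its boundary gives
$$\frac{\Delta(\theta)}{W(\theta)}=\int_{-\infty}^{\infty}\frac{j(-\kappa+iy)}{D(-\kappa+iy)}\,dy .$$

Write $s=\sin(\theta/2)>0$, $c=\cos(\theta/2)$ and $w=\tanh(y/2)$. Near the origin $D(z)\sim-n^2sz$, and on the imaginary axis
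$$\frac1{D(iy)}=\frac{w\,(is-cw)}{2(s^2+c^2w^2)\sinh^2(ny/2)} .$$
As $\kappa\to0$, the pole at the origin contributes $\pi j(0)/n^2s$, and what remains is a principal value. Combining $y$ with $-y$, we obtain
$$Y\equiv\frac{s\,\Delta(\theta)}{W(\theta)}=\frac{\pi j(0)}{n^2}-\int_0^\infty\frac{scw^2\,\mathrm{Re}\,j(iy)+s^2w\,\mathrm{Im}\,j(iy)}{(s^2+c^2w^2)\sinh^2(ny/2)}\,dy. \tag{A.1}$$

Let $Y_0$ be the value of this expression for $j=1$, which is the case of an empty sum. If $c\le0$, then $Y_0\ge\pi/n^2$. If $c>0$, we use $\sinh(ny/2)\ge n\sinh(y/2)$ and $dy/\cosh^2(y/2)=2\,dw$ to get
$$Y_0\ \ge\ \frac\pi{n^2}-\frac2{n^2}\int_0^1\frac{sc\,dw}{s^2+c^2w^2}=\frac{\theta}{n^2}>0 .$$
Together with $\Delta(\theta+2\pi)=\Delta(\theta)+2\pi$, this shows that for an empty sum, equality in Eq. (6) holds only at the nodes.

In general, let $\bar p=\sum_i p_i\le1$. Then $j(0)=1-\bar p$, and for $y>0$,
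$$\mathrm{Re}\,j(iy)=1-\bar p-\sum_ip_i(\cosh\beta_iy-1),\qquad \mathrm{Im}\,j(iy)=-\sum_iq_i\sinh\beta_iy\le0 .$$
Eq. (A.1) therefore gives
$$Y\ \ge\ (1-\bar p)\,Y_0+\sum_ip_i\int_0^\infty\frac{scw^2}{s^2+c^2w^2}\,\frac{\cosh\beta_iy-1}{\sinh^2(ny/2)}\,dy .$$
If $c\ge0$, every term is nonnegative.

If $c<0$, we use $Y_0\ge\pi/n^2$ and
$$\frac{s|c|w^2}{s^2+c^2w^2}\le\frac w2\le\frac y4 .$$
Expanding $1/(4\sinh^2(x/2))=\sum_{k\ge1}ke^{-kx}$ and setting $r=\beta/n$, we find
$$n^2\!\int_0^\infty\frac y4\,\frac{\cosh\beta y-1}{\sinh^2(ny/2)}\,dy=\sum_{l\ge1}(2l+1)\,\zeta(2l+1)\,r^{2l}\le\zeta(3)\,\frac{r^2(3-r^2)}{(1-r^2)^2}.$$
This is at most $\pi\lambda(r)$, since $\zeta(3)<2\pi/5$. Hence
$$Y\ \ge\ \frac{\pi}{n^2}\Big[1-\bar p-\sum_ip_i\,\lambda(\beta_i/n)\Big]\ \ge\ 0$$
by the second condition in Eq. (5). This proves Eq. (6).

## Appendix B. Coefficients for two unequal steps

Here $n=3$ and $\beta_\pm=1\pm\varepsilon$, with $0<\varepsilon\le1/2$ until the last paragraph. As $\varepsilon\to0$, two zeros of $S$ merge into the zero-slope constraint noticed in [9]. Our estimates are uniform in this limit.

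**The first harmonic.** Write $P_{g_\beta}=\sum_{|m|\le2}c_me^{im\theta}$, and set $c_{-3}=0$. Matching values at the nodes gives $c_r+c_{r-3}=d_r$ for $r=0,1,2$. Derivatives match except at $\theta_0$, so $rc_r+(r-3)c_{r-3}-\beta d_r$ is independent of $r$. Taking $r=0$ shows that it equals $-\beta d_0$. With Eq. (7), this gives
$$c_1=\frac\pi9(U-2i),\qquad c_{-1}=\frac\pi9(V-2i),$$
where
$$U=(2+\beta)\cot\frac{\pi(\beta-1)}3-\beta\cot\frac{\pi\beta}3,\qquad V=(2-\beta)\cot\frac{\pi(\beta-2)}3+\beta\cot\frac{\pi\beta}3 .$$
The interpolant of $\mathrm{Im}[(p-iq)g_\beta]$ thus has first harmonic
$$\frac\pi9\Big[p(U-V)\sin\theta-\big(4p+q(U+V)\big)\cos\theta\Big].$$
The interpolant of $\theta$ is
$$\frac{2\pi}3-\frac\pi9\big(4\cos\theta+K\sin\theta\big)-\frac{2\pi}9\cos2\theta+\Big(\frac{\pi K}{18}-1\Big)\sin2\theta ,$$
with $K=4/\sqrt3+6/\pi<4.22$.

Let $C=\cot(\pi\varepsilon/3)$ and $k_\pm=\cot(\pi\beta_\pm/3)$. At $\beta=\beta_\pm$ we have $U-V=\pm A_\pm$ and $U+V=\pm B_\pm$, where
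$$A_\pm=(3\pm\varepsilon)C\mp2(1\pm\varepsilon)k_\pm\pm(1\mp\varepsilon)k_\mp,\qquad B_\pm=(3\pm\varepsilon)C\mp(1\mp\varepsilon)k_\mp .$$
Put $p_\pm=x_\pm/7$ and $q_\pm=y_\pm/7$, with $x_++x_-=6$. The first harmonic of $P_f$ vanishes if
$$A_-x_--A_+x_+=7K,\qquad B_+y_+-B_-y_-=4 .$$
We solve these equations by choosing
$$x_+=\frac{6A_--7K}{A_++A_-},\qquad y_+=1.26,\qquad y_-=\frac{1.26\,B_+-4}{B_-}. \tag{B.1}$$

**Elementary bounds.** Let $v=\sqrt3\tan(\pi\varepsilon/3)$, so that $0<v\le1$. Then
$$C=\frac{\sqrt3}{v},\qquad k_+=\frac{\sqrt3\,(1-v)}{3+v},\qquad k_-=\frac{\sqrt3\,(1+v)}{3-v}.$$
It follows that
$$\frac{\sqrt3}4(1-v)\le k_+\le\frac{1-v}{\sqrt3},\qquad \sqrt3\,v\le k_-\le\sqrt3 .$$
Convexity of the tangent gives $v\le2\varepsilon$ and $\varepsilon C\le3/\pi$. The denominators in Eq. (B.1) are positive, since $B_-\ge\frac52C$ and
$$A_++A_-=6C+3(1-\varepsilon)k_--3(1+\varepsilon)k_+>0 .$$
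We will also use the identity
$$\frac{(2-v)(1+v)}{3-v}=1-\frac{(1-v)^2}{3-v}. \tag{B.2}$$

**Bounds on $x_+$.** Using $1/v\ge2-v$, we have
$$\begin{aligned}11A_--A_+&=(30-12\varepsilon)C+21(1-\varepsilon)k_--9(1+\varepsilon)k_+\\&\ge\sqrt3\,\big[24(2-v)+10.5\,v-4.5(1-v)\big]\ \ge\ 34.5\sqrt3\ >\ 14K .\end{aligned}$$
Also,
$$\begin{aligned}(1+\varepsilon)A_--(1-\varepsilon)A_+&=4\varepsilon C+(1-\varepsilon)(1+3\varepsilon)k_-+(1+\varepsilon)(1-3\varepsilon)k_+\\&\le\frac{12}\pi+\frac4{\sqrt3}+\frac1{\sqrt3}\ <\ \frac{7K}3 .\end{aligned}$$
By Eq. (B.1), these two inequalities say that
$$\tfrac12<x_+<3(1-\varepsilon). \tag{B.3}$$

**Bounds on $y_-$.** Since $B_+-B_-\le2\varepsilon C\le6/\pi<4/1.26$, we have $y_-\le1.26$.

From $\varepsilon\ge v/2$ and Eq. (B.2), we get $(1-\varepsilon)k_-\le\sqrt3/2\le\varepsilon C$. Hence $B_+\ge3C$. We also have
$$\frac{B_-}C\le3-\frac v2+\frac32\cdot\frac{v(1-v)}3=3-\frac{v^2}2 .$$
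Thus
$$\sqrt3\,y_-\ \ge\ \frac{6.547-4v}{3-v^2/2}.$$
The polynomial $v-v^2+v^3/2$ increases to $1/2$ on $[0,1]$, so $(2-v)(3-v^2/2)\le6.5-4v$. We conclude that
$$\frac{2.015-v}{\sqrt3}\ \le\ y_-\ \le\ 1.26. \tag{B.4}$$
In particular, all four coefficients are positive.

**Admissibility.** The function $\sqrt{x^2+1.26^2}+\sqrt{(6-x)^2+1.26^2}$ is convex and symmetric about $x=3$. On $[1/2,3]$ it is largest at $x=1/2$. By Eqs. (B.3) and (B.4),
$$\sum_\pm\sqrt{x_\pm^2+y_\pm^2}\ \le\ \sqrt{1.8376}+\sqrt{31.8376}\ <\ 1.356+5.643\ <\ 7 .$$
This is the first condition in Eq. (5).

The second condition reads $\sum_\pm x_\pm\lambda(\beta_\pm/3)\le1$. Let $\chi(\beta)=\beta(27-\beta^2)/(9-\beta^2)^2$, so that $\lambda(\beta/3)=\frac25\beta\chi(\beta)$. Since $\lambda$ is increasing, Eq. (B.3) gives
$$\sum_\pm x_\pm\lambda(\beta_\pm/3)\ \le\ \sum_\pm3(1\mp\varepsilon)\,\lambda(\beta_\pm/3)=\tfrac65(1-\varepsilon^2)\big[\chi(1+\varepsilon)+\chi(1-\varepsilon)\big].$$
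The Taylor coefficients of $\chi$ are nonnegative, so the bracket is a convex function of $\varepsilon^2$. It equals $13/16$ at $\varepsilon=0$, and it equals $22/27+214/1225<1$ at $\varepsilon=1/2$. It is therefore at most $\frac{13}{16}(1+\varepsilon^2)$. The sum is then at most $39/40$, as required.

**The value of $G$.** We have $7G=6+y_+k_++y_-k_-$ and $y_+k_+\ge(1-v)/2$. By Eqs. (B.2) and (B.4),
$$y_-k_-\ \ge\ 1-\frac{(1-v)^2}{3-v}+0.015\,\frac{1+v}{3-v}\ \ge\ 1.005-\frac{1-v}2 .$$
Thus $G\ge1+1/1400$ for all $0<\varepsilon\le1/2$.

Finally, the coefficients in Eq. (B.1) are continuous in $\varepsilon$ near $1/2$. At that point they are strictly positive and satisfy both conditions in Eq. (5) strictly. They therefore remain admissible, with $G\ge1+1/2000$, up to some $\varepsilon_1>1/2$.

## References

[1] N. Margolus and L. B. Levitin, The maximum speed of dynamical evolution, *Physica D* **120** (1998) 188; arXiv:quant-ph/9710043.

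[2] L. B. Levitin and T. Toffoli, The fundamental limit on the rate of quantum dynamics: the unified bound is tight, *Phys. Rev. Lett.* **103** (2009) 160502.

[3] V. Giovannetti, S. Lloyd and L. Maccone, Quantum limits to dynamical evolution, *Phys. Rev. A* **67** (2003) 052109.

[4] N. Hörnedal and O. Sönnerborn, Margolus–Levitin quantum speed limit for an arbitrary fidelity, arXiv:2301.10063.

[5] S. Luo and Z. Zhang, On decaying rate of quantum states, *Lett. Math. Phys.* **71** (2005) 1.

[6] B. Zieliński and M. Zych, Generalization of the Margolus–Levitin bound, *Phys. Rev. A* **74** (2006) 034301.

[7] G. Ness, A. Alberti and Y. Sagi, Quantum speed limit for states with a bounded energy spectrum, *Phys. Rev. Lett.* **129** (2022) 140403.

[8] I. Smolić, Spectral measures and sharpness of quantum speed limits, arXiv:2611.05462.

[9] N. Margolus, The finite-state character of physical dynamics, arXiv:1109.4994.

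[10] N. Margolus, The maximum distinctness of physical systems, arXiv:2111.00297.

[11] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics* (Interscience, 1966).

[12] J. D. Vaaler, Some extremal functions in Fourier analysis, *Bull. Amer. Math. Soc.* **12** (1985) 183.

[13] S. P. Jordan, Fast quantum computation at arbitrarily low energy, *Phys. Rev. A* **95** (2017) 032305.
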